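\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Nzero}{\mathbb N_0}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Torus}{\mathbb T}
\newcommand{\Hh}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\Y}{\mathcal Y}
\newcommand{\E}{\mathcal E}
\newcommand{\ce}{c_{\mathrm e}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dd}{\,\mathrm d}
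\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Compact localization by a contour integral]
{Compact Localization of Sectorial Dynamical Frames\\ by a Contour Integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that the iterates of finitely many vectors under an invertible
operator $T$ with sectorial spectrum form a frame. Krishtal, Mashreghi, and
Miller proved that sampling these orbits at real times is equivalent, modulo
compact operators, to synthesis by projected exponentials on an arc. We derive
their theorem from one contour integral, which shows that $T^s$ differs from a
smoothly weighted sum of the integer powers by $O(s^{-N})$ in norm, for every
$N$. The proof needs neither the Beurling--Lax theorem nor a symbol calculus in
the Calkin algebra, and it shows that the singular values of the compact error
decay faster than any power. The frame theorem for separated times and the
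localization theorem for divided differences follow from the same formula.
\end{abstract}

\maketitle

\section{Introduction}

Consider a bounded operator $T$ on a nonzero complex Hilbert space $\Hh$ and
vectors $f_1,\ldots,f_m$ whose iterates form a \emph{dynamical frame}: for
some $0<a\le b<\infty$,
\begin{equation}\label{eq:frame}
 a\|x\|^2\le\sum_{n=0}^\infty\sum_{j=1}^m|\ip x{T^nf_j}|^2\le b\|x\|^2,
 \qquad x\in\Hh.
\end{equation}
Such frames come from dynamical sampling \cite{ACMT17}. Assume that
\begin{equation}\label{eq:sector}
\begin{gathered}
 \sigma(T)\subset\{\rho e^{it}:0<\rho\le1,\ |t|\le c\},\\
 \sigma_{\mathrm e}(T)\cap\Torus\subset\{e^{it}:|t|\le\ce\},
 \qquad 0\le\ce\le c<\pi.
\end{gathered}
\end{equation}
Here $\Torus$ is the unit circle and $\sigma_{\mathrm e}(T)$ is the set of
$\zeta$ for which $\zeta-T$ is not Fredholm. One may always take $\ce=c$. The
powers $T^s=e^{s\Log T}$ are defined with the principal logarithm, and the
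question is what survives of \eqref{eq:frame} when the integers are replaced
by real times $\bm s=(s_k)$.

The main theorem of Krishtal, Mashreghi, and Miller \cite[Theorem~2.7]{KMM}
reduces this question to one about exponentials. It is the identity
\begin{equation}\label{eq:intro}
 D_{T,\bm s}=V_dD_{\E_d(\bm s)}+K_{\bm s},
\end{equation}
in which $D_{T,\bm s}$ synthesizes the vectors $T^{s_k}f_j$, the operator
$D_{\E_d(\bm s)}$ synthesizes the projections of the exponentials
$e^{is_kt}e_j$ onto a subspace of $L^2(-d,d;\C^m)$, $V_d$ is invertible, and
$K_{\bm s}$ is compact. Their proof replaces $T$ by a compressed shift and
shows, by the Beurling--Lax theorem, that this shift is essentially unitary.
It then builds a calculus of compressed Toeplitz operators in the Calkin
algebra, assembles the times $s_k$ through the Taylor series of a
compact-operator-valued entire function, and obtains the invertibility of
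$V_d$ from Peetre's lemma.

We replace these steps by one estimate for $T$ itself. If $\chi$ is a smooth
cutoff equal to one near $[-\ce,\ce]$, then
\begin{equation}\label{eq:intro-estimate}
 \Bigl\|T^s-\sum_{n\ge0}\widehat\chi(n-s)T^n\Bigr\|=O(s^{-N}),
 \qquad s\to\infty,
\end{equation}
for every $N$. The sum is the part of the Cauchy integral for $T^s$ that is
cut out by $\chi$, and the remaining part can be integrated by parts. At
integer times, \eqref{eq:intro-estimate} leads to the invertibility of $V_d$.
At the times $s_k$, it says that the columns of $K_{\bm s}$ are square
summable. This proves \eqref{eq:intro} with the same spaces and operators as
in \cite{KMM}, and with $K_{\bm s}$ in every Schatten class
(Theorem~\ref{thm:main}).

Besides the holomorphic functional calculus, that proof uses two textbook
facts, both also used in \cite{KMM}. First, the upper and lower semi-Fredholm
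properties (closed range with finite-dimensional kernel, respectively
cokernel) and the index are stable under compact perturbations and under
perturbations of small norm \cite[Chapter~IV, \S5]{Kato}. Second, an $H^2$
function whose boundary values vanish on an arc is zero
\cite[Chapter~2]{Duren}. We recall that a family is a frame exactly when its
synthesis operator is bounded and onto.

Smoothing a bounded sequence by a Fourier cutoff, and integrating by parts
where its generating function is regular, is Ingham's Tauberian method.
Seifert \cite{Seifert} uses it to quantify the Katznelson--Tzafriri theorem
\cite{KT}, and at integer times \eqref{eq:intro-estimate} is an estimate of
that familiar kind. Our contribution is to run the argument on a closed
contour in the logarithmic plane, which covers all real times, and to observe
that this suffices for \eqref{eq:intro}. From \cite{KMM} we keep the
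statements, the cutoff, the use of boundary uniqueness, and the plan of
Section~\ref{sec:separated}: add negative frequencies, apply Beurling's
theorem, and obtain completeness from Rubel's theorem.

Several related papers treat special operators. Square-summable perturbations
are used for diagonal operators in \cite{FFC}, and Krishtal and Wu
\cite{KW} obtain Hilbert--Schmidt errors under bounded changes of the times
for positive operators with Hilbert--Schmidt logarithm. Finer sampling
criteria are known for block diagonal Carleson frames \cite{BDC}, positive
operators \cite{Wu}, and atomic singular model operators \cite{KMa}. We know
of no earlier proof of \eqref{eq:intro} in general other than the original
one.

Section~\ref{sec:localization} contains the whole proof of the localization
theorem. Section~\ref{sec:separated} deduces the frame theorem for separated
times, and Section~\ref{sec:gdd} extends the localization to divided
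differences.

\section{The contour integral and compact Fredholm localization}
\label{sec:localization}

In this section \eqref{eq:frame} and \eqref{eq:sector} are assumed. Fix
$d\in(\ce,\pi)$ and a real function $\chi\in C_c^\infty(-d,d)$ that equals one
near $[-\ce,\ce]$. Its Fourier transform
$\widehat\chi(\xi)=\frac1{2\pi}\int\chi(t)e^{-i\xi t}\dd t$ decays faster than
any power on $\R$.

\subsection{The spectrum on the circle}

We begin with two standard consequences of the frame inequality. The first
line of the proof also appears in \cite[Remark~3.6]{KMM}.

\begin{lemma}\label{lem:circle}
We have $\sup_{n\ge0}\|T^n\|<\infty$ and
$\sigma(T)\cap\Torus\subset\sigma_{\mathrm e}(T)$.
\end{lemma}

\begin{proof}
By \eqref{eq:frame},
$a\|T^{*n}x\|^2\le\sum_{k\ge n}\sum_j|\ip x{T^kf_j}|^2$.
The right side is at most $b\|x\|^2$ and tends to zero. So $T$ is power
bounded and $T^*$ has no eigenvalue on $\Torus$. If
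$\zeta\in\Torus\setminus\sigma_{\mathrm e}(T)$, then $\zeta-T$ is Fredholm
with dense range, hence onto. Its index is zero, since it is the limit of the
invertible operators $r\zeta-T$ as $r\downarrow1$. Thus it is invertible.
\end{proof}

\subsection{Real powers from integer powers}

For $s\in\R$, put
\[
 W(s)=\sum_{n\ge0}\widehat\chi(n-s)T^n,
 \qquad
 T_+^s=\begin{cases}T^s,&s\ge0,\\0,&s<0.\end{cases}
\]
The series converges absolutely by Lemma~\ref{lem:circle}. The next lemma
carries the rest of the paper.

\begin{lemma}\label{lem:key}
For every $N\in\Nzero$ there is a constant $C_N$ such that
\begin{equation}\label{eq:key}
 \|T_+^s-W(s)\|\le C_N(1+|s|)^{-N},\qquad s\in\R.
\end{equation}
\end{lemma}

\begin{proof}
For $s<0$ we have $\|W(s)\|\le C\sum_{n\ge0}|\widehat\chi(n+|s|)|$, and the
decay of $\widehat\chi$ gives the claim. Let $s\ge0$.

The compact set $Z=\Log\sigma(T)$ lies in $[-\beta,0]+i[-c,c]$ for some
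$\beta>0$. Off $Z$, the function $G(w)=(1-e^{-w}T)^{-1}$ is holomorphic in the
strip $|\im w|<\pi$. Choose $\theta$ with $\max\{c,d\}<\theta<\pi$. Take the
positively oriented boundary of the rectangle $[-\beta-1,0]+i[-\theta,\theta]$
and round its corners inward, within $|\im w|>\max\{c,d\}$, to obtain a
$C^\infty$ closed curve $\Gamma$. For $0<\varepsilon<1$ the curve
$\Gamma+\varepsilon$ surrounds $Z$. The Cauchy formula
$T^s=\frac1{2\pi i}\int z^s(z-T)^{-1}\dd z$, with $z=e^{w+\varepsilon}$,
becomes
\begin{equation}\label{eq:cauchy}
 e^{-\varepsilon s}T^s
 =\frac1{2\pi i}\int_\Gamma e^{sw}G(w+\varepsilon)\dd w.
\end{equation}

The segment $[-id,id]$ is part of $\Gamma$. Define $\kappa\in C^\infty(\Gamma)$
by $\kappa(it)=\chi(t)$ on this segment and $\kappa=0$ elsewhere. The Neumann
series $G(it+\varepsilon)=\sum_{n\ge0}e^{-\varepsilon n}e^{-int}T^n$ gives
\begin{equation}\label{eq:neumann}
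 \sum_{n\ge0}e^{-\varepsilon n}\widehat\chi(n-s)T^n
 =\frac1{2\pi i}\int_\Gamma e^{sw}\kappa(w)G(w+\varepsilon)\dd w.
\end{equation}
The set $Z$ can meet $\Gamma$ only on the imaginary axis. By
Lemma~\ref{lem:circle} it does so only in $[-i\ce,i\ce]$, near which
$\kappa=1$. Hence $G$ is holomorphic near the support of $1-\kappa$. Subtract
\eqref{eq:neumann} from \eqref{eq:cauchy} and let $\varepsilon\downarrow0$:
\begin{equation}\label{eq:formula}
 T^s-W(s)=\frac1{2\pi i}\int_\Gamma e^{sw}g(w)\dd w,
 \qquad g=(1-\kappa)G,
\end{equation}
where $g$, taken to be zero on $Z\cap\Gamma$, is $C^\infty$ on $\Gamma$.

Since $\Gamma$ is closed, integration by parts produces no boundary terms.
For $s>0$ the integral therefore equals
$(-s)^{-N}\int_\Gamma e^{sw}g^{(N)}(w)\dd w$, the derivatives being taken with
respect to $w$ along $\Gamma$. As $|e^{sw}|\le1$ on $\Gamma$, it is both
bounded and $O(s^{-N})$.
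\end{proof}

\subsection{The localization theorem}

Let $L^2=L^2(-\pi,\pi;\C^m)$ with the measure $\mathrm dt/2\pi$, and regard
$L^2(-d,d;\C^m)$ as a subspace of it. If $e_1,\ldots,e_m$ is the standard
basis of $\C^m$, the functions $e^{int}e_j$, $n\in\Z$, form an orthonormal
basis of $L^2$, and those with $n\ge0$ span the Hardy space $H^2(\C^m)$. By
\eqref{eq:frame}, the operator
\[
 D_{\bm f}:L^2\to\Hh,\qquad D_{\bm f}(e^{int}e_j)=T_+^nf_j,
\]
is bounded and onto. Thus
$\cN=(\Ker D_{\bm f})^\perp=\Ran D_{\bm f}^*$ is a closed subspace of
$H^2(\C^m)$, and $X=D_{\bm f}|_{\cN}$ is invertible. As in \cite{KMM}, set
\[
 R_dh=\chi h\quad(h\in\cN),\qquad \Y_d=R_d\cN\subset L^2(-d,d;\C^m).
\]
Apart from the decay of the singular values, the following statement is
\cite[Theorem~2.7]{KMM}.

\begin{theorem}\label{thm:main}
The space $\Y_d$ is closed, and $R_d:\cN\to\Y_d$ and
$V_d=XR_d^*:\Y_d\to\Hh$ are boundedly invertible.

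Let $\bm s=(s_k)_{k\in I}\subset[0,\infty)$ satisfy
\begin{equation}\label{eq:mult}
 M:=\sup_{n\in\Nzero}\#\{k:\lfloor s_k\rfloor=n\}<\infty.
\end{equation}
Then the synthesis operators $D_{T,\bm s}$ of $\{T^{s_k}f_j\}_{k,j}$ and
$D_{\E_d(\bm s)}$ of
$\E_d(\bm s)=\{P_{\Y_d}(e^{is_kt}e_j)\}_{k,j}$, where $P_{\Y_d}$ is the
orthogonal projection, are bounded, and
\begin{equation}\label{eq:main}
 D_{T,\bm s}=V_dD_{\E_d(\bm s)}+K_{\bm s}
\end{equation}
with $K_{\bm s}$ compact. The $n$th singular value of $K_{\bm s}$ is
$O(n^{-N})$ for every $N$.

If either synthesis operator is upper semi-Fredholm, lower semi-Fredholm, or
Fredholm, then so is the other, with the same index. If $\E_d(\bm s)$ is a
frame for $\Y_d$ and $\{T^{s_k}f_j\}_{k,j}$ is complete, then the latter
family is a frame for $\Hh$.
\end{theorem}

\begin{proof}
Define $B:L^2\to\Hh$ by $Bu=D_{\bm f}(\chi u)$. The $n$th Fourier coefficient
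of $\chi(t)e^{ist}$ is $\widehat\chi(n-s)$, so
\begin{equation}\label{eq:B}
 B(e^{ist}e_j)=W(s)f_j,\qquad s\in\R.
\end{equation}

By \eqref{eq:key} with $s\in\Z$, the operator $D_{\bm f}-B$ is
Hilbert--Schmidt. Since $D_{\bm f}$ is onto, $B$ has closed range. If
$B^*x=\chi D_{\bm f}^*x$ is zero, then $D_{\bm f}^*x\in H^2(\C^m)$ vanishes on
an arc, so $D_{\bm f}^*x=0$ and $x=0$. Hence $B$ is onto, and $B^*=R_dX^*$ is
bounded below. It follows that $R_d$ is bounded below, that
$\Y_d=\Ran B^*=(\Ker B)^\perp$, and that $V_d=B|_{\Y_d}$ is invertible. In
particular,
\begin{equation}\label{eq:VP}
 V_dP_{\Y_d}=B.
\end{equation}

The boundedness of $D_{\E_d(\bm s)}$ is classical (compare \cite{DS}). Write
$s_k=n_k+\alpha_k$ with $n_k=\lfloor s_k\rfloor$ and expand $e^{i\alpha_kt}$.
For finitely supported $(a_k)$ this gives
\begin{equation}\label{eq:bessel}
 \Bigl\|\sum_ka_ke^{is_kt}\Bigr\|
 \le\sum_{\ell\ge0}\frac{\pi^\ell}{\ell!}
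    \Bigl\|\sum_ka_k\alpha_k^\ell e^{in_kt}\Bigr\|
 \le e^\pi\sqrt M\,\|(a_k)\|_{\ell^2}.
\end{equation}

Let $K_{\bm s}$ be the operator with columns $(T^{s_k}-W(s_k))f_j$. It is
Hilbert--Schmidt by \eqref{eq:key} and \eqref{eq:mult}. By \eqref{eq:B} and
\eqref{eq:VP}, the columns of $V_dD_{\E_d(\bm s)}$ are $W(s_k)f_j$. This proves
\eqref{eq:main} and the boundedness of $D_{T,\bm s}$. At most $mMn$ columns of
$K_{\bm s}$ have $s_k<n$, and the others form an operator of norm $O(n^{-N})$
for every $N$, which gives the decay of the singular values.

The Fredholm assertions follow from \eqref{eq:main} by stability under compact
perturbations. If $D_{\E_d(\bm s)}$ is onto, they show that $D_{T,\bm s}$ has
closed range, and this range is $\Hh$ when the family is complete.
\end{proof}

\begin{remark}
Because \eqref{eq:key} holds in operator norm, the number of generators
matters only when the columns are summed. For countably many generators with
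$\sum_j\|f_j\|^2<\infty$, the same proof applies with $\ell^2$ in place of
$\C^m$. It gives a Hilbert--Schmidt error and all the conclusions of
Theorem~\ref{thm:main} except the rate for the singular values.
\end{remark}

\section{Completeness and separated sampling}\label{sec:separated}

The lower uniform density and the logarithmic block density of a locally
finite set $\Lambda\subset[0,\infty)$ are
\begin{align*}
 D_+^-(\Lambda)&=\liminf_{R\to\infty}\ \inf_{x\ge0}
   \frac{\#(\Lambda\cap[x,x+R])}R,\\
 L(\Lambda)&=\inf_{\rho>1}\frac1{\log\rho}\limsup_{x\to\infty}
   \sum_{\lambda\in\Lambda\cap[x,\rho x]}\frac1\lambda.
\end{align*}
For $\Omega\subset\R$, the density $D^-(\Omega)$ is defined like $D_+^-$, with
the infimum over all $x\in\R$. A set is uniformly separated if the distances
between its distinct points have a positive lower bound. As in \cite{KMM}, we
use Beurling's sampling theorem \cite{Beurling}: \emph{if $\Omega\subset\R$ is
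uniformly separated and $D^-(\Omega)>d/\pi$, then
$\{e^{i\omega t}\}_{\omega\in\Omega}$ is a frame for $L^2(-d,d)$.}

\subsection{Densities and uniqueness}

Two density comparisons follow from one tiling.

\begin{lemma}\label{lem:density}
Both $D^-(\Lambda\cup(-1-\Lambda))$ and $L(\Lambda)$ are at least
$D_+^-(\Lambda)$.
\end{lemma}

\begin{proof}
Let $0<\delta<D_+^-(\Lambda)$. For some $R>0$, every half-open interval of
length $R$ in $[0,\infty)$ contains at least $\delta R$ points of $\Lambda$.
Tiling by such intervals and their reflections shows that every real interval
of length $H$ contains at least $\delta(H-2R-1)$ points of
$\Lambda\cup(-1-\Lambda)$. Tiling $[x,\rho x]$ gives
$\sum_{\lambda\in\Lambda\cap[x,\rho x]}1/\lambda
\ge\delta\log\frac{\rho x}{x+R}$. So both densities are at least $\delta$.
\end{proof}

The next lemma is due to Rubel and Malliavin \cite{Rubel,MR}, from whom
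\cite{KMM} quotes it. For the reader's convenience we include the classical
argument, which is Carleman's formula with a smooth cutoff.

\begin{lemma}\label{lem:rubel}
Let $\theta>0$, and let $F\not\equiv0$ be an entire function of exponential
type with $|F(iy)|\le Ce^{\theta|y|}$ for $y\in\R$. If $F$ vanishes on
$\Lambda\subset[0,\infty)$, then $L(\Lambda)\le\theta/\pi$.
\end{lemma}

\begin{proof}
Put $u=\log|F|$. Its circular means increase and $u(z)\le C'(1+|z|)$, so
$\int_{-\pi}^\pi|u(re^{i\varphi})|\dd\varphi=O(r)$ for $r\ge1$. Given $x\ge e$
and $\rho>1$, choose a smooth $\eta:\R\to[0,1]$ that equals one on
$[\log x,\log\rho x]$ and vanishes at distance at least one from this
interval, with $\eta'$ and $\eta''$ bounded by an absolute constant. Let
$\psi(re^{i\varphi})=\eta(\log r)\,r^{-1}\max\{\cos\varphi,0\}$. Green's
formula $\int\psi\,\Delta u=\int u\,\Delta\psi$, justified by mollifying $u$,
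reads
\begin{align*}
 2\pi\sum_{F(z)=0}\psi(z)
 &=\int_1^\infty\eta(\log r)\,\frac{u(ir)+u(-ir)}{r^2}\dd r\\
 &\quad+\int_1^\infty\frac{(\eta''-2\eta')(\log r)}{r^2}
   \int_{-\pi/2}^{\pi/2}u(re^{i\varphi})\cos\varphi\dd\varphi\dd r,
\end{align*}
with zeros counted by multiplicity. The left side is at least
$2\pi\sum_{\lambda\in\Lambda\cap[x,\rho x]}1/\lambda$. Uniformly in $x$ and
$\rho$, the first term on the right is at most $2\theta\log\rho+O(1)$. The
second is $O(1)$, because $\eta''-2\eta'$ is supported in two unit intervals.
Divide by $2\pi\log\rho$ and let $\rho\to\infty$.
\end{proof}

This gives the completeness criterion of \cite[Theorem~3.4]{KMM}, for which no
frame hypothesis is needed.

\begin{proposition}\label{prop:complete}
Let $T$ be bounded with
$\sigma(T)\subset\{\rho e^{it}:\rho>0,\ |t|\le c\}$, where $0\le c<\pi$, and
let $\{T^nf_j\}_{n\ge0,\,j}$ be complete. If $\Lambda_j\subset[0,\infty)$ is
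locally finite and $L(\Lambda_j)>c/\pi$ for each $j$, then
$\{T^\lambda f_j:\lambda\in\Lambda_j,\ 1\le j\le m\}$ is complete.
\end{proposition}

\begin{proof}
Choose $\theta$ with $c<\theta<\pi\min_jL(\Lambda_j)$. The Cauchy formula for
$e^{iy\Log T}$, on a rectangle in $|\im w|\le\theta$ around $\sigma(\Log T)$,
gives $\|T^{iy}\|\le Ce^{\theta|y|}$. If $x$ is orthogonal to the sampled
family, Lemma~\ref{lem:rubel} shows that each function
$z\mapsto\ip{T^zf_j}x$ vanishes identically. Taking $z\in\Nzero$ gives $x=0$.
\end{proof}

\subsection{The frame theorem}

We now recover \cite[Theorem~3.10]{KMM}. The auxiliary negative frequencies
need no separate treatment, since \eqref{eq:key} covers them.

\begin{theorem}\label{thm:separated}
Assume \eqref{eq:frame} and \eqref{eq:sector}. Let
$\Lambda_1,\ldots,\Lambda_m\subset[0,\infty)$ be uniformly separated, with
$D_+^-(\Lambda_j)>\ce/\pi$ for each $j$. Then the synthesis operator of
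\begin{equation}\label{eq:family}
 \{T^\lambda f_j:\lambda\in\Lambda_j,\ 1\le j\le m\}
\end{equation}
is bounded and has closed range of finite codimension. If also
$L(\Lambda_j)>c/\pi$ for each $j$, then \eqref{eq:family} is a frame. Both
conditions hold when $D_+^-(\Lambda_j)>c/\pi$ for each $j$.
\end{theorem}

\begin{proof}
Choose $d\in(\ce,\pi)$ with $d<\pi\min_jD_+^-(\Lambda_j)$, and put
$\Omega_j=\Lambda_j\cup(-1-\Lambda_j)$. By Lemma~\ref{lem:density} and
Beurling's theorem, the functions $e^{i\omega t}e_j$, $\omega\in\Omega_j$,
form a frame for $L^2(-d,d;\C^m)$. The operator $B$ from the proof of
Theorem~\ref{thm:main} maps this space onto $\Hh$, so by \eqref{eq:B} the
vectors $W(\omega)f_j$ form a frame for $\Hh$. By \eqref{eq:key}, replacing
them by the vectors $T_+^\omega f_j$ changes the synthesis operator by a
Hilbert--Schmidt operator. The new synthesis operator is therefore bounded and
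lower semi-Fredholm, and its columns are \eqref{eq:family} together with
zeros. The remaining claims follow from Proposition~\ref{prop:complete} and
Lemma~\ref{lem:density}.
\end{proof}

\section{Generalized divided differences}\label{sec:gdd}

Assume again the setting of Section~\ref{sec:localization}. The divided
difference of a smooth vector-valued function $F$ at real nodes, which may
coincide, is given by the Hermite--Genocchi formula
\begin{equation}\label{eq:HG}
 [\mu_1,\ldots,\mu_q]F
 =\int F^{(q-1)}(\tau_1\mu_1+\cdots+\tau_q\mu_q)\dd\tau.
\end{equation}
The integral is over the simplex $\tau_\nu\ge0$, $\sum\tau_\nu=1$, with the
uniform measure of mass $1/(q-1)!$.

Consider clusters $0\le\lambda_{p,1}\le\cdots\le\lambda_{p,m_p}$ of uniformly
bounded size and diameter whose first points $(\lambda_{p,1})_p$ satisfy
\eqref{eq:mult}. The close chains of \cite[Definition~5.1]{KMM} are of this
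kind, so the following statement contains \cite[Corollary~5.9]{KMM}.

\begin{corollary}\label{cor:gdd}
Let $D_T^{\rm GDD}$ and $D_{\E}^{\rm GDD}$ be the synthesis operators of
\[
 [\lambda_{p,1},\ldots,\lambda_{p,q}](s\mapsto T^sf_j)
 \quad\text{and}\quad
 P_{\Y_d}[\lambda_{p,1},\ldots,\lambda_{p,q}](s\mapsto e^{ist}e_j),
\]
indexed by $p$, $1\le q\le m_p$, and $1\le j\le m$. Both are bounded, and
$D_T^{\rm GDD}-V_dD_{\E}^{\rm GDD}$ is Hilbert--Schmidt. Hence they have the
same semi-Fredholm properties and index.
\end{corollary}

\begin{proof}
Fix one of the finitely many orders $q$. By \eqref{eq:HG}, the divided
differences of $e^{ist}$ are integrals over $\tau$ of
$(it)^{q-1}e^{i\xi_p(\tau)t}$, where
$\xi_p(\tau)=\sum_\nu\tau_\nu\lambda_{p,\nu}$. The sequences
$(\xi_p(\tau))_p$ satisfy \eqref{eq:mult} uniformly in $\tau$, so
$D_{\E}^{\rm GDD}$ is bounded by \eqref{eq:bessel} and Minkowski's inequality.

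By \eqref{eq:B} and \eqref{eq:VP}, the columns of
$D_T^{\rm GDD}-V_dD_{\E}^{\rm GDD}$ are the divided differences of
$s\mapsto(T^s-W(s))f_j$. Differentiating \eqref{eq:formula} $q-1$ times in $s$
only replaces $g$ by $w^{q-1}g$, so this derivative is also $O((1+s)^{-1})$
for $s\ge0$. By \eqref{eq:HG} the columns have norm
$O((1+\lambda_{p,1})^{-1})$, which is square summable.
\end{proof}

\section{Conclusion}

The compact localization theorem of \cite{KMM} rests on two properties of a
dynamical frame: the operator is power bounded, and its resolvent is
holomorphic across the unit circle away from the essential spectrum.
Formula \eqref{eq:formula} turns these into a norm estimate for each
individual sample. Compactness then follows by summing squares, whether the
samples are taken at integer, irregular, or colliding times.

\end{document}
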